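\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\capc}{\mathbf{c}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\RRe}{\operatorname{Re}}

\begin{document}

\title{Slit limits in aggregate Loewner evolution: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sola, Turner and Viklund on the conformal growth model $\mathrm{ALE}(0,\eta)$: in the small-particle limit, the particles form a single ancestral line and converge to a straight slit when $\eta>1$, and they do not form such a line when $\eta<1$. For $\eta>1$ the proof consists of a telescoping product and a union bound. It uses no Loewner equation, auxiliary process or martingale, and for every $\eta>1$ it allows a larger range of the regularization parameter.
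\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aggregation by slit maps}
In Laplacian growth, a cluster advances at a rate governed by harmonic measure on its boundary. Hastings and Levitov \cite{HL98} proposed to model such growth in the plane by composing conformal maps, one for each particle.

Let $\Delta=\{|z|>1\}\cup\{\infty\}$. For $t\geq0$, let $f_t$ be the conformal map of $\Delta$ onto the complement of
\[
S_t=\overline{\DD}\cup[1,1+d(t)],\qquad\text{where}\quad \frac{d(t)^2}{1+d(t)}=4(e^t-1),\quad d(t)\geq0,
\]
normalized by $f_t(z)=e^tz+\mathcal{O}(1)$ at infinity. It extends continuously to the unit circle. Put $f_t^\theta(z)=e^{i\theta}f_t(e^{-i\theta}z)$. A capacity parameter $\capc>0$ and angles $\theta_1,\theta_2,\ldots$ determine maps and clusters
\[
\Phi_0(z)=z,\qquad \Phi_n=f_\capc^{\theta_1}\circ\cdots\circ f_\capc^{\theta_n},\qquad K_n=\CC\setminus\Phi_n(\Delta).
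\]
Thus $K_n=\overline{\DD}\cup P_1\cup\cdots\cup P_n$, where $P_k=\Phi_{k-1}(e^{i\theta_k}[1,1+d(\capc)])$ is the $k$th particle.

\subsection{The $\mathrm{ALE}(0,\eta)$ model}
Aggregate Loewner evolution was introduced by Sola, Turner and Viklund \cite{STV19}. The model $\mathrm{ALE}(0,\eta)$ depends on an exponent $\eta\in\RR$ and a regularization parameter $\sigma>0$. The first angle is uniform. Given the $\sigma$-algebra $\mathcal{F}_n$ generated by $\theta_1,\ldots,\theta_n$, the increment $u_{n+1}=\theta_{n+1}-\theta_n\in[-\pi,\pi)$ has density
\begin{equation}\label{density}
h_{n+1}(x)=\frac{1}{Z_n}\,|\Phi_n'(e^{\sigma+i(\theta_n+x)})|^{-\eta},
\end{equation}
where $Z_n$ is the normalizing constant.

For $\eta=0$ the attachment points $e^{i\theta_k}$ are independent, and the clusters converge to disks as $\capc\to0$ \cite{NT12}. Disks are also the limit for $\eta\leq1$ when $\sigma$ decays slowly enough \cite{NST23}. By contrast, it is shown in \cite{STV19} that for $\eta>1$ and small $\sigma$ the limit is a slit. That proof compares the model with a Markov chain by a perturbation analysis of the reverse Loewner flow, and then controls the angles through moment bounds and Freedman's martingale inequality. Building on the same flow estimates, Higgs \cite{Hig23} treated clusters started from several slits, with $\sigma$ at most $\capc^8$. He also proved convergence to $\mathrm{SLE}_4$ when $\eta<-2$ and $\sigma$ is extremely small \cite{Hig22}.

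In this paper we derive the main theorem of \cite{STV19} directly from the formula for $f_t$.

\section{Overview of results}\label{overview}
Define $\beta=\beta_\capc\in(0,\pi)$ by $f_\capc(e^{\pm i\beta})=1$, so that $f_\capc$ folds the arc $I=\{e^{ix}:|x|\leq\beta\}$ onto the slit $[1,1+d(\capc)]$. Particle $k$ has parent $k-1$, meaning that it is attached directly to that particle, precisely when $|u_k|<\beta$. The first $N$ particles therefore form a single ancestral line on the event
\[
\Omega_N=\{|u_k|<\beta\text{ for all }2\leq k\leq N\}.
\]
We write $n(t)=\lfloor t/\capc\rfloor$, and $d_H$ for Hausdorff distance.

\begin{theorem}\label{main}
Consider $\mathrm{ALE}(0,\eta)$ and fix $T>0$.
\begin{itemize}
\item[(a)] Let $\eta>1$, $N=n(T)$ and
\[
\gamma>\gamma_0(\eta):=\frac{\max\{2\eta,\ \eta+3\}}{2(\eta-1)}.
\]
Then
\[
\lim_{\capc\to0}\ \inf_{0<\sigma<\capc^\gamma}\PP(\Omega_N)=1.
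\]
Moreover, for every $r>1$, the quantities
\begin{equation}\label{three}
\max_{n\leq N}\sup_{|z|>r}|\Phi_n(z)-f^{\theta_1}_{n\capc}(z)|,\quad
\sup_{t\leq T}\sup_{|z|>r}\frac{|\Phi_{n(t)}(z)-f^{\theta_1}_{t}(z)|}{|z|},\quad
\sup_{t\leq T}d_H(K_{n(t)},e^{i\theta_1}S_t)
\end{equation}
tend to $0$ in probability as $\capc\to0$, uniformly over $0<\sigma<\capc^\gamma$.
\item[(b)] Let $\eta<1$. Then
\[
\lim_{\capc\to0}\ \sup_{\sigma>0}\PP(\Omega_N)=0
\]
whenever $N=N(\capc)\to\infty$, in particular for $N=n(T)$. If $-2<\eta<1$, this holds for every $N\geq2$.
\end{itemize}
\end{theorem}

This is Theorem 1 of \cite{STV19}, together with its quantitative version, Theorem 9 there. The latter requires $\gamma$ to exceed
\[
\frac{\eta^2+2\eta-1}{2(\eta-1)^2}\quad(1<\eta<3),\qquad
\frac{2\eta+1}{2(\eta-1)}\quad(3\leq\eta<7),\qquad
\frac54\quad(\eta\geq7).
\]
These thresholds are larger than $\gamma_0$ by $(\eta-1)^{-2}$, by $\frac12(\eta-1)^{-1}$ and by at least $\frac1{12}$, respectively. We do not claim that $\gamma_0$ is optimal.

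\begin{remark}
Our statement corrects the one printed in \cite{STV19} at two points.
\begin{itemize}
\item[1.] There, the second quantity in \eqref{three} has no denominator. It is then infinite, since $\Phi_{n(t)}$ and $f_t$ have different leading coefficients unless $t$ is a multiple of $\capc$. We prove the unweighted statement at multiples of $\capc$, and the weighted one, which implies locally uniform convergence, at all times.
\item[2.] Theorem 1 of \cite{STV19} asserts (b) for all $\eta<1$ and $N\geq2$, and Theorem 9 asserts it for $N=n(T)$. For $\eta\leq-2$ the first assertion fails at $N=2$, while the second is true. Both facts are proved in Section \ref{negative}, which is needed for nothing else.
\end{itemize}
\end{remark}

\subsection{Outline of the proof and of the paper}
The derivative $\Phi_n'$ has zeros and singularities on the unit circle, coming from the tips and bases of all the particles. For this reason \cite{STV19} avoids approximating it globally. Our observation is that these points cannot be seen from the circle $|z|=e^\sigma$ if every \emph{increment} $u_k$ is small compared with both $\capc$ and $\sigma^{1/2}\capc^{1/4}$.

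In the Joukowski coordinate the slit map is affine, and the chain rule for $\Phi_n'(z)$ telescopes. What remains is one error factor $1+\mathcal{O}(|u_k|/D_k)$ per particle, where $D_k$ is the distance from $e^{i\theta_k}$ to the corresponding point in the orbit of $z$. Each $D_k$ is at least of order $\sigma^{1/2}\capc^{1/4}$, because a slit map behaves like a square root at its base. Also, the orbit advances by at least a multiple of $\capc$ per step in the Joukowski coordinate, so few $D_k$ are small. Hence the errors have a bounded product. The next increment then has a power-law tail on scale $\sigma$, and a union bound shows that all increments stay small. Since $N$ increments of size $o(\capc)$ sum to $o(1)$, no cancellation between them is needed.

Several ingredients come from earlier work. The Joukowski description of $f_t$ is classical, and \eqref{deriv} below is a form of \cite[Lemma 4]{STV19}. The plan of bounding the density until the angles first misbehave, and the use of the second particle for $\eta<1$, are from \cite{STV19}. In the regime $\eta<-2$, Higgs \cite{Hig22} expands $\Phi_n'$ along an orbit and stops at the first atypical increment, with a tolerance proportional to $\sigma^{1/2}$. What we add is the telescoping estimate of Section \ref{composed}.

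Section \ref{slit} collects the identities for one slit. In Section \ref{ancestral} we state the estimate for $\Phi_n$ and deduce Theorem \ref{main}. The estimate is proved in Section \ref{composed}.

\subsubsection*{Notation}
The letter $A$ denotes positive constants depending only on $T$ and $\eta$, and $X\asymp Y$ means $A^{-1}Y\leq X\leq AY$. We always take $\capc$ small in terms of $T$ and $\eta$. By rotation invariance we set $\theta_1=0$.

\section{Identities for the slit map}\label{slit}
We use the Joukowski map in the form
\[
J(z)=z+\frac1z-2=\frac{(z-1)^2}{z}.
\]
It maps $\Delta$ conformally onto the complement of $[-4,0]$. For $|z|\geq1$ and real $\theta,\theta'$,
\begin{equation}\label{rot}
|J(e^{-i\theta}z)-J(e^{-i\theta'}z)|\leq2|z|\,|\theta-\theta'|,\qquad
\Bigl||J(e^{-i\theta}z)|^{1/2}-|J(e^{-i\theta'}z)|^{1/2}\Bigr|\leq|\theta-\theta'|,
\end{equation}
the second inequality because $|J(e^{-i\theta}z)|^{1/2}=|z-e^{i\theta}|/|z|^{1/2}$.

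\begin{lemma}\label{oneslit}
We have $\beta\sim2\capc^{1/2}$ as $\capc\to0$. For $t\geq0$ and $|z|>1$,
\begin{align}
J(f_t(z))&=e^tJ(z)+4(e^t-1),\label{affine}\\
\left(\frac{zf_t'(z)}{f_t(z)}\right)^2&=\frac{e^tJ(z)}{J(f_t(z))},\label{deriv}\\
J(f_\capc(z))&=e^\capc\,\frac{(z-e^{i\beta})(z-e^{-i\beta})}{z},\label{factor}\\
|J(f_\capc(z))|&\geq(1-|z|^{-1})\sin\beta.\label{base}
\end{align}
\end{lemma}
\begin{proof}
Both sides of \eqref{affine} map $\Delta$ conformally onto the complement of $[-4,4(e^t-1)]$ and are $e^tz+\mathcal{O}(1)$ at infinity, so they agree. For \eqref{deriv}, take the logarithmic derivative of $J(f_t)+4=e^t(J+4)$, square it, and use $(zJ')^2=J(J+4)$.

Since $J(f_\capc(e^{i\beta}))=0$, identity \eqref{affine} gives $\sin^2(\beta/2)=1-e^{-\capc}$, whence the asymptotics of $\beta$. It also gives $J(f_\capc(z))=e^\capc(J(z)-J(e^{i\beta}))$, which is \eqref{factor}. Both distances $|z-e^{\pm i\beta}|$ are at least $|z|-1$, and one of them is at least $\sin\beta$. This proves \eqref{base}.
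\end{proof}

We also need a classical bound. If $\Phi\colon\Delta\to\Delta$ is univalent and $\Phi(z)=e^tz+\mathcal{O}(1)$ at infinity, then
\begin{equation}\label{growth}
|z|\leq|\Phi(z)|\leq4e^t|z|.
\end{equation}
The lower bound is Schwarz's lemma. The upper bound is Koebe's inequality $|g(w)|\geq|w|/(1+|w|)^2$ for univalent $g(w)=w+\cdots$ on $\DD$ \cite[Section 1.3]{Pom92}, applied to $g(w)=e^t/\Phi(1/w)$.

\section{Ancestral lines and convergence to a slit}\label{ancestral}

\subsection{The case $\eta>1$}
Put $\ee_0=e^{-2T}/16$, let $0<\ee\leq\ee_0$, and set
\[
\delta=\ee\min\{\capc,\ \sigma^{1/2}\capc^{1/4}\}.
\]
The proof rests on the following deterministic estimate, established in Section \ref{composed}.

\begin{lemma}\label{key}
Let $0<\sigma\leq\capc$, $n\geq1$ and $t=n\capc\leq T$. Suppose that $|u_k|\leq\delta$ for $2\leq k\leq n$.
\begin{itemize}
\item[(i)] For $1\leq|z|\leq2$,
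\[
|J(\Phi_n(z))-J(f_t(e^{-i\theta_n}z))|\leq\frac{\ee}{\ee_0}\,t.
\]
\item[(ii)] For $|z|=e^\sigma$,
\[
|\Phi_n'(z)|^2\asymp\frac{|J(e^{-i\theta_n}z)|}{|J(\Phi_n(z))|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\sigma<\capc^\gamma$. Then $\sigma<\capc$, since $\gamma_0>1$. Let $E_n$ be the event that $|u_k|\leq\delta$ for $2\leq k\leq n$. As $\delta<\beta$, we have $E_N\subset\Omega_N$.

\medskip\noindent\emph{The ancestral line.}
Let $1\leq n<N$ and $t=n\capc$, and suppose that $E_n$ occurs. For $|x|\leq\pi$, put $z=e^{\sigma+i(\theta_n+x)}$ and
\[
m=|J(e^{-i\theta_n}z)|=4\sinh^2(\sigma/2)+4\sin^2(x/2)\asymp\sigma^2+x^2.
\]
By Lemma \ref{key}(i) and \eqref{affine},
\[
3t-e^Tm\leq|J(\Phi_n(z))|\leq A(t+m).
\]
If $|x|\leq\sigma$, then $e^Tm\leq A\capc^2\leq t$. So Lemma \ref{key}(ii) gives
\[
|\Phi_n'(z)|^{-\eta}\leq A(t^{\eta/2}|x|^{-\eta}+1)\quad(|x|\leq\pi),\qquad
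|\Phi_n'(z)|^{-\eta}\geq A^{-1}t^{\eta/2}\sigma^{-\eta}\quad(|x|\leq\sigma).
\]
The second bound shows that $Z_n\geq A^{-1}t^{\eta/2}\sigma^{1-\eta}$. Since $t\geq\capc$, the first then yields
\[
h_{n+1}(x)\leq A\sigma^{\eta-1}\bigl(|x|^{-\eta}+\capc^{-\eta/2}\bigr)\qquad\text{on }E_n.
\]
Integrate over $\delta<|x|\leq\pi$, using $\eta>1$, and sum over $n<N\leq T/\capc$:
\begin{align*}
1-\PP(E_N)&=\sum_{n=1}^{N-1}\PP(E_n\cap\{|u_{n+1}|>\delta\})
\leq A\capc^{-1}\sigma^{\eta-1}\bigl(\delta^{1-\eta}+\capc^{-\eta/2}\bigr)\\
&\leq A\ee^{1-\eta}\left[\frac{\sigma^{\eta-1}}{\capc^{\eta}}
+\left(\frac{\sigma^{\eta-1}}{\capc^{(\eta+3)/2}}\right)^{1/2}
+\frac{\sigma^{\eta-1}}{\capc^{(\eta+2)/2}}\right]
\leq A\ee^{1-\eta}\,\capc^{(\gamma-\gamma_0)(\eta-1)/2}.
\end{align*}
Thus for each fixed $\ee$ we have $\PP(\Omega_N)\geq\PP(E_N)\to1$, uniformly in $\sigma$. Since $\ee$ is arbitrary, it remains to bound the quantities \eqref{three} on $E_N$ by deterministic amounts that tend to $0$ with $\ee$ and $\capc$.

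\medskip\noindent\emph{Convergence of the maps.}
We may assume that $r\leq2$. We use the identity
\begin{equation}\label{diff}
J(p)-J(q)=(p-q)\Bigl(1-\frac1{pq}\Bigr).
\end{equation}
On $E_N$ we have $|\theta_n|\leq N\delta\leq\ee T$ for $1\leq n\leq N$. Hence Lemma \ref{key}(i), \eqref{affine} and \eqref{rot} give $|J(\Phi_n(z))-J(f_{n\capc}(z))|\leq A\ee$ on $|z|=r$. By \eqref{diff} and \eqref{growth},
\[
|\Phi_n(z)-f_{n\capc}(z)|\leq\frac{A\ee}{1-r^{-2}}
\]
on that circle. The difference is holomorphic and bounded at infinity, so the bound holds for all $|z|\geq r$. This handles the first quantity. For the second, let $t\leq T$ and $s=\capc\,n(t)$. Then $|J(f_t(z))-J(f_s(z))|=(e^t-e^s)|J(z)+4|\leq A\capc|z|$, and so $|f_t(z)-f_s(z)|\leq A\capc|z|/(1-r^{-2})$ for $|z|\geq r$.

\medskip\noindent\emph{Convergence of the clusters.}
Let $1\leq k\leq N$. As $w$ runs over the arc $I$, the point $p=\Phi_k(e^{i\theta_k}w)$ runs over $P_k$. Since $J(I)=[4e^{-\capc}-4,0]$, identity \eqref{affine} shows that $q=f_{k\capc}(w)$ runs over the segment $[1+d((k-1)\capc),1+d(k\capc)]$. As $q\geq1$ is real and $|p|\geq1$,
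\[
|pq-1|^2-|p-q|^2=(|p|^2-1)(q^2-1)\geq0.
\]
Therefore, by \eqref{diff}, \eqref{growth} and Lemma \ref{key}(i),
\[
|p-q|^2\leq|p-q|\,|pq-1|=|pq|\,|J(p)-J(q)|\leq A\ee.
\]
Taking unions over $k\leq n$ gives $d_H(K_n,S_{n\capc})\leq A\ee^{1/2}$ for all $n\leq N$. The uniform continuity of $d(t)$ on $[0,T]$ completes the proof.
\end{proof}

\subsection{The case $-2<\eta<1$}
\begin{proof}[Proof of Theorem \ref{main}(b) for $-2<\eta<1$]
Since $\Omega_N\subset\Omega_2$, it suffices to show that $\PP(|u_2|<\beta)\leq A\beta$ for all $\sigma>0$. With $z=e^{\sigma+ix}$, formulas \eqref{deriv}, \eqref{factor} and \eqref{growth} give
\begin{equation}\label{modulus}
|f_\capc'(z)|=\left|\frac{f_\capc(z)}{z}\right|\frac{|z-1|}{|z-e^{i\beta}|^{1/2}|z-e^{-i\beta}|^{1/2}},
\qquad\left|\frac{f_\capc(z)}{z}\right|\asymp1.
\end{equation}
Thus $|f_\capc'(z)|\asymp1$ whenever $|z-1|\geq2\beta$. This shows that $Z_1\geq A^{-1}$ for all $\sigma$, and it settles the case $\sigma\geq2\beta$. If $\sigma<2\beta$ and $|x|=s\beta$ with $0<s<1$, then \eqref{modulus} gives $A^{-1}s\leq|f_\capc'(z)|\leq A(1-s)^{-1/2}$. Hence
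\[
\PP(|u_2|<\beta)\leq A\beta\int_0^1\bigl(s^{-\eta}+(1-s)^{\eta/2}\bigr)\dx s\leq A\beta.\qedhere
\]
\end{proof}

\subsection{The case $\eta\leq-2$}\label{negative}
Here two particles do not suffice. By \eqref{modulus}, near $e^{\pm i\beta}$ the function $|f_\capc'(z)|^{-\eta}$ is a positive continuous multiple of $|z-e^{\pm i\beta}|^{\eta/2}$, and elsewhere it is bounded. For $z=e^{\sigma+ix}$, this singular factor is symmetric about $x=\pm\beta$, and its integral diverges as $\sigma\to0$. So for fixed $\capc$ we have $\PP(\Omega_2)\to1/2$ as $\sigma\to0$. This is the concentration at base points studied in \cite{Hig22}.

The next lemma gives $\PP(\Omega_N)\leq\kappa^{N-1}$ with $\kappa<1$, which is the remaining part of Theorem \ref{main}(b). Its proof is a standard averaging argument for Bloch functions. It uses Bieberbach's inequality \cite[Section 1.3]{Pom92}: if $g$ is univalent in a domain $D\subset\CC$, then
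\begin{equation}\label{bieb}
|g''(v)/g'(v)|\leq4/\operatorname{dist}(v,\partial D).
\end{equation}

\begin{lemma}\label{escape}
For $\eta\leq0$ there is $\kappa=\kappa(\eta)<1$ such that $\PP(|u_{n+1}|<\beta\mid\mathcal{F}_n)\leq\kappa$ for all $n\geq1$, all $\sigma>0$ and all small $\capc$.
\end{lemma}
\begin{proof}
Let $H(w)=\log\Phi_n'(e^{i\theta_n+w})$ for $\RRe w>0$. By \eqref{bieb}, $|H'(w)|\leq4+4/\RRe w$. For $0<s<\beta$, put $w_0=\sigma+i(\beta-s)$ and $w_1=\sigma+s+i\beta$. We claim that, with an absolute constant $B$,
\begin{equation}\label{twosteps}
\RRe H(w_0)-B\leq\RRe H(w_1)\leq B+\frac1s\int_s^{2s}\RRe H(\sigma+i(\beta+x))\dx x.
\end{equation}

If $\sigma\geq\beta$, the left inequality follows from the bound on $H'$. If $\sigma<\beta$, write $\Phi_n(e^{i\theta_n}z)=g(v)$, where $g(v)=\Phi_{n-1}(e^{i\theta_n}J^{-1}(v))$ is univalent off $[-4,0]$ and $v=J(f_\capc(z))=e^\capc(z+z^{-1}-2\cos\beta)$. At both $z=e^{w_0}$ and $z=e^{w_1}$ we have $\RRe v\geq0$ and, by \eqref{factor}, $|v|\asymp(\sigma+s)\beta$. In the right half-plane, \eqref{bieb} reads $|g''/g'|\leq4/|v|$. Integrating along a circular arc and a radial segment, we find that the two values of $|g'(v)|$ are comparable. Finally, $|\mathrm{d}v/\mathrm{d}z|=e^\capc|1-z^{-2}|$ is $\mathcal{O}(\beta)$ at $e^{w_0}$ and comparable to $\beta$ at $e^{w_1}$. This proves the left inequality.

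For the right inequality, apply Cauchy's theorem to $H-H(w_1)$ on the triangle with apex $w_1$ and base from $\sigma+i(\beta+s)$ to $\sigma+i(\beta+2s)$. The two other sides have length at most $3s$. At their points of real part $\sigma+\tau s$, where $0<\tau\leq1$, the bound on $H'$ gives $|H-H(w_1)|\leq12+12\log(1/\tau)$. So the integral along the base is $\mathcal{O}(s)$, as required.

Now multiply \eqref{twosteps} by $-\eta\geq0$, exponentiate, and apply Jensen's inequality:
\[
h_{n+1}(\beta-s)\leq\frac{C}{s}\int_s^{2s}h_{n+1}(\beta+x)\dx x,\qquad C=e^{-2B\eta}.
\]
Integration over $0<s<\beta$ gives $\int_0^\beta h_{n+1}\leq C\log2\int_\beta^{3\beta}h_{n+1}$. The mirror inequality follows by reflecting the angles. As $3\beta<\pi$, we may take $\kappa=C/(1+C)$.
\end{proof}

\section{Estimates on the composed maps}\label{composed}
We now prove the estimate used for $\eta>1$, by following the orbit of a point in the coordinate $J$.

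\begin{proof}[Proof of Lemma \ref{key}]
Let $1<|z|\leq2$; the case $|z|=1$ of (i) follows by continuity. Put $z_n=z$ and $z_{k-1}=f_\capc^{\theta_k}(z_k)$, so that $z_0=\Phi_n(z)$. By \eqref{growth}, $|z|\leq|z_k|\leq8e^T$. We record the position before and after the $k$th map, relative to the $k$th angle:
\[
a_k=e^{k\capc}J(e^{-i\theta_k}z_k),\qquad b_k=e^{(k-1)\capc}J(e^{-i\theta_k}z_{k-1}),\qquad1\leq k\leq n.
\]
In particular, $a_n=e^tJ(e^{-i\theta_n}z)$ and $b_1=J(\Phi_n(z))$. By \eqref{affine} and \eqref{rot},
\begin{align}
b_k-a_k&=4(e^{k\capc}-e^{(k-1)\capc})\geq4\capc &&(1\leq k\leq n),\label{step}\\
|a_{k-1}-b_k|&\leq16e^{2T}\delta\leq(\ee/\ee_0)\,\capc\leq\capc &&(2\leq k\leq n).\label{jump}
\end{align}
Summing, we get $|b_1-a_n-4(e^t-1)|\leq(\ee/\ee_0)t$. In view of \eqref{affine}, this is (i).

For (ii), let $|z|=e^\sigma$. The chain rule and \eqref{deriv} give
\begin{equation}\label{telescope}
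\left(\frac{z\Phi_n'(z)}{\Phi_n(z)}\right)^2=\prod_{k=1}^n\frac{a_k}{b_k}
=\frac{a_n}{b_1}\prod_{k=2}^n\frac{a_{k-1}}{b_k}.
\end{equation}
Since $|\Phi_n(z)/z|\asymp1$ by \eqref{growth}, it suffices to show that the last product has modulus comparable to $1$.

By \eqref{base}, every $b_k$ satisfies
\[
|b_k|\geq|J(f_\capc(e^{-i\theta_k}z_k))|\geq(1-e^{-\sigma})\sin\beta\geq\sigma\capc^{1/2}.
\]
By \eqref{step} and \eqref{jump}, $\RRe b_{k-1}-\RRe b_k\geq3\capc$. Among any $j+1$ of the $b_k$, two therefore differ by at least $3j\capc$, and so the $(j+1)$th smallest of the moduli $|b_k|$ is at least $j\capc$. Consequently,
\[
\sum_{k=1}^n|b_k|^{-1/2}\leq\frac{1}{\sigma^{1/2}\capc^{1/4}}+\sum_{j=1}^{n-1}\frac1{(j\capc)^{1/2}}
\leq\frac{1}{\sigma^{1/2}\capc^{1/4}}+\frac{2\sqrt T}{\capc}.
\]
The second inequality in \eqref{rot} gives $\bigl||a_{k-1}|^{1/2}-|b_k|^{1/2}\bigr|\leq e^{T/2}\delta$. By the choice of $\delta$ and $\ee_0$,
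\[
\sum_{k=2}^n\left|\,\Bigl|\frac{a_{k-1}}{b_k}\Bigr|^{1/2}-1\right|
\leq e^{T/2}\delta\sum_{k=2}^n|b_k|^{-1/2}\leq\ee\,e^{T/2}(1+2\sqrt T)\leq\frac12.
\]
Hence $\prod_{k=2}^n|a_{k-1}/b_k|^{1/2}$ lies between $1/2$ and $e^{1/2}$, and (ii) follows from \eqref{telescope}.
\end{proof}

\begin{thebibliography}{STV19}

\bibitem[HL98]{HL98}
M.~B. Hastings and L.~S. Levitov.
Laplacian growth as one-dimensional turbulence.
\emph{Physica D}, 116:244--252, 1998.

\bibitem[Hig22]{Hig22}
F.~Higgs.
SLE scaling limits for a Laplacian random growth model.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(3):1712--1739, 2022.

\bibitem[Hig23]{Hig23}
F.~Higgs.
Tip growth in a strongly concentrated aggregation model follows local geodesics.
arXiv:2304.04417, 2023.

\bibitem[NST23]{NST23}
J.~Norris, V.~Silvestri and A.~Turner.
Scaling limits for planar aggregation with subcritical fluctuations.
\emph{Probab. Theory Related Fields}, 185:185--250, 2023.

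\bibitem[NT12]{NT12}
J.~Norris and A.~Turner.
Hastings--Levitov aggregation in the small-particle limit.
\emph{Comm. Math. Phys.}, 316(3):809--841, 2012.

\bibitem[Pom92]{Pom92}
Ch.~Pommerenke.
\emph{Boundary Behaviour of Conformal Maps}.
Springer, Berlin, 1992.

\bibitem[STV19]{STV19}
A.~Sola, A.~Turner and F.~Viklund.
One-dimensional scaling limits in a planar Laplacian random growth model.
\emph{Comm. Math. Phys.}, 371:285--329, 2019. Statements and numbering are quoted from arXiv:1804.08462.

\end{thebibliography}

\end{document}
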